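\documentclass[aps,prd,eqsecnum,amsmath]{revtex4}
\usepackage{amsfonts,amssymb,latexsym}
\newtheorem{The}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{dn}{Definition}
\newtheorem{Coro}{Corollary}
\newcommand{\M}{{\cal M}}

\begin{document}

\title{Final fate of spherically symmetric collapse of a dust cloud in Lovelock gravity: gravitons, hyperbolicity, and global visibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the singularity formed by a spherical dust cloud in $n$-dimensional Lovelock gravity of order $N$ is visible, both to light and to gravitons. It is the graviton cones that govern predictability in this theory.
For $n\ge 2N+2$ we give a necessary and sufficient condition, including the exact threshold in the critical case. For $n=2N+1$ the singularity, although visible to light, emits no gravitons.
In Einstein-Gauss-Bonnet gravity with generic smooth data the results are as follows.
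For $n=5$ the field equations lose hyperbolicity before any singularity appears.
For $6\le n\le 8$ the singularity is visible to gravitons and forms within the hyperbolic region.
For $n=9$ it is visible to light if and only if an inhomogeneity parameter $\lambda$ is at least $(11+5\sqrt5)/2\simeq11.09$, and to gravitons if and only if $\lambda$ is at least the largest root of $8\lambda^3-119\lambda^2-14\lambda+9$, which is about $14.99$.
For $6\le n\le 9$, every sufficiently dilute cloud with a given centrally concentrated profile and any given mass forms a globally naked singularity, and the equations are hyperbolic everywhere outside its future. The weak cosmic censorship hypothesis therefore fails without fine-tuning.
\end{abstract}

\maketitle

\section{Introduction}
General relativity predicts that gravitational collapse produces singularities. For a homogeneous dust cloud the singularity lies inside a black hole~\cite{os}. Penrose's {\it cosmic censorship hypothesis} (CCH) asserts that concealment is the rule~\cite{penrose}. Its strong version forbids singularities that any observer can see, and its weak version forbids those that can be seen from infinity. Inhomogeneous dust violates both versions in four~\cite{christodoulou} and five~\cite{mos} dimensions, while for smooth data with positive central density the singularity is censored in six or more~\cite{gj}.

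Higher-curvature corrections are expected to matter near a singularity. Lovelock gravity~\cite{lovelock} includes such terms while keeping the field equations of second order. Its quadratic case, Einstein-Gauss-Bonnet (EGB) gravity, is motivated by string theory.

Maeda~\cite{maeda} studied dust collapse with smooth data in EGB gravity. He found the central singularity to be naked for $5\le n\le8$ and censored for $n\ge10$, and he found massive naked singularities for $n=5$ (see also~\cite{jg}). For $n=9$ he proved censorship when a parameter $\lambda$ is below $1$. He identified candidate null geodesics for $\lambda\ge(11+5\sqrt5)/2$, but their existence and the intermediate range were left open. He also argued that the singularity becomes globally naked if the surface radius is fine-tuned. Ohashi, Shiromizu and Jhingan~\cite{osj} extended the local analysis to Lovelock gravity of maximal order. Ganguly, Gannouji and Kumar~\cite{ggk} recently treated any order $N$. If the collapse time of the shell $r$ exceeds the central one at order $r^\ell$, they find local visibility for $\ell<\beta\equiv(n-1)/(n-1-2N)$ and censorship for $\ell>\beta$. Their criterion does not decide the case $\ell=\beta$ or the question of global visibility.

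All these studies use the light cone of the metric. In Lovelock gravity, however, gravitons travel on curvature-dependent cones, and the equations can cease to be hyperbolic~\cite{izumi,rtw}. A singularity that is visible to light thus need not spoil the predictability of the gravitational field. It might emit no gravitons, or the initial value problem might have broken down before it forms. The graviton cones are known for static black holes~\cite{rtw,ts}. For dynamical spherical EGB spacetimes, Cao and Wu obtained the tensor cone~\cite{cw}. Suryaatmadja obtained all three cones and applied them to horizon formation by a scalar field~\cite{sur}.

In this paper we answer these questions for dust. Theorems~\ref{th:local} and \ref{th:odd} decide local visibility, including the threshold case. Theorem~\ref{th:hyp} locates the singularity relative to the hyperbolic region, and Theorem~\ref{th:global} proves global nakedness. Table~\ref{tab} summarizes the local results in EGB gravity.

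\begin{table}[h]
\caption{The central singularity in EGB gravity for generic smooth data ($\ell=2$). The light column for $n\neq9$ is due to~\cite{maeda}. The other entries are obtained here.}
\label{tab}
\begin{tabular}{c|c|c|c}
\hline\hline
$n$ & Light & Gravitons & Hyperbolicity near the singularity\\ \hline
$5$ & naked & censored & lost before it forms\\
$6$ & naked & naked & holds outside its future\\
$7,8$ & naked & naked & holds\\
$9$ & naked iff $\lambda\ge11.09\ldots$ & naked iff $\lambda\ge14.98\ldots$ & holds\\
$\ge10$ & censored & censored & holds\\
\hline\hline
\end{tabular}
\end{table}

Section~II gives the field equations and their characteristics, and Sec.~III evaluates the characteristics in a dust cloud. The theorems are proved in Sec.~IV and discussed in Sec.~V. Appendix~A compares them with general relativity. The speed of light is unity. We write $X\lesssim Y$ for $X\le CY$ with a constant $C$, and $X\asymp Y$ when also $Y\lesssim X$.

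\section{Model and basic equations}
We take the gravitational Lagrangian $(2\kappa_n^2)^{-1}\sum_{k=1}^N\alpha_kL_k$, where
\begin{equation}
L_k=2^{-k}\delta^{\mu_1\cdots\mu_{2k}}_{\nu_1\cdots\nu_{2k}}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\cdots R^{\nu_{2k-1}\nu_{2k}}{}_{\mu_{2k-1}\mu_{2k}}.
\end{equation}
We assume $N\ge2$, $n\ge2N+1$, $\alpha_1=1$, $\alpha_k\ge0$ and $\alpha_N>0$. With a dust source the field equations are
\begin{equation}
-\sum_{k=1}^N\frac{\alpha_k}{2^{k+1}}\delta^{\mu\mu_1\cdots\mu_{2k}}_{\nu\nu_1\cdots\nu_{2k}}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\cdots R^{\nu_{2k-1}\nu_{2k}}{}_{\mu_{2k-1}\mu_{2k}}=\kappa_n^2\rho\,u^\mu u_\nu. \label{feq}
\end{equation}
We define
\begin{equation}
P(\psi)\equiv\sum_{k=1}^Na_k\psi^k,\quad a_k\equiv\frac{(n-3)!\,\alpha_k}{(n-1-2k)!},\quad P_j\equiv\frac{d^jP}{d\psi^j},\quad \nu\equiv\frac{n-1}{N},\quad\beta\equiv\frac{\nu}{\nu-2}.
\end{equation}
The number $\beta$ is used only for $\nu>2$, that is, for $n\ge2N+2$. EGB gravity is the case $P=\psi+\tilde\alpha\psi^2$.

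Consider a spherically symmetric metric with an orthonormal frame $(e_0,e_1,e_i)$ in which the curvature is diagonal: $R^{ab}{}_{cd}=K_{ab}(\delta^a_c\delta^b_d-\delta^a_d\delta^b_c)$, with no sum. Here $e_1$ is radial, the $e_i$ are tangent to the spheres, and $K_{ij}\equiv\psi>0$. A covector $\xi$ has time component $\omega$, radial component $\xi_1$, and an angular part of length $\xi_2$.

The following lemma extends the EGB result of~\cite{sur} to all orders, by the method of weighted triples used there.
\begin{lm}
\label{lm:char}
Apart from gauge factors, the characteristic polynomial of Eq.~(\ref{feq}) is $Q_T^{(n-1)(n-4)/2}Q_V^{n-3}Q_S$, where
\begin{equation}
Q_A=-w_t\omega^2+w_r\xi_1^2+w_A\xi_2^2\qquad(A=T,V,S).
\end{equation}
With $\Delta_{ab}\equiv K_{ab}-\psi$, the coefficients are
\begin{align}
w_t&=1+\frac{2P_2\Delta_{1i}}{(n-3)P_1},\qquad w_r=1+\frac{2P_2\Delta_{0i}}{(n-3)P_1},\label{wtr}\\
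w_T&=1+\frac{2P_2[\Delta_{01}+(n-5)(\Delta_{0i}+\Delta_{1i})]+4P_3\Delta_{0i}\Delta_{1i}}{(n-3)(n-4)P_1},\label{wT}\\
w_V&=w_tw_r,\qquad (n-2)w_S=2(n-3)w_V-(n-4)w_T.\label{wVS}
\end{align}
\end{lm}
{\it Proof.}
Vary one curvature factor in Eq.~(\ref{feq}) and regard the principal symbol as a quadratic form in the metric perturbation $h$. The remaining factors are diagonal. Hence the form is proportional to a sum over triples ${\cal T}$ of frame indices,
\begin{equation}
\sum_{\cal T}W_{\cal T}\sum_{a,\ldots,f\in{\cal T}}\delta^{abc}_{def}\,\xi_a\xi^dh_b^{\ e}h_c^{\ f},\qquad W_{\cal T}=\sum_kk\alpha_kL_{k-1}[{\cal T}^c].\label{form}
\end{equation}
Here $L_0=1$, and $L_{k-1}[{\cal T}^c]$ is the sum of $K_{b_1b_2}\cdots K_{b_{2k-3}b_{2k-2}}$ over all ordered lists of $2k-2$ distinct indices taken from the $m\equiv n-3$ indices outside ${\cal T}$.

If all these $K$'s equal $\psi$, then $W_{\cal T}=P_1$. In particular $W_{01i}=P_1$. A given index occurs in a fraction $2(k-1)/m$ of the lists, which gives $W_{0ij}=P_1w_t$ and $W_{1ij}=P_1w_r$. For a triple of angular indices, expand each product in the $\Delta$'s and count as follows.
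\begin{itemize}
\item The indices $0$ and $1$ form a pair in a fraction $2(k-1)/[m(m-1)]$ of the lists.
\item A given one of them is paired with an angular index in a fraction $2(k-1)(m-2)/[m(m-1)]$.
\item Both are paired with angular indices in a fraction $4(k-1)(k-2)/[m(m-1)]$.
\end{itemize}
This gives the weight $P_1w_T$.

Take $e_2$ along the angular part of $\xi$, and let $I,J$ run over $3,\ldots,n-1$. For $x\equiv-\omega^2\ne0$ the gauge is fixed completely by $h_{0\mu}=0$. Dividing the form (\ref{form}) by $2P_1$, we obtain
\begin{align}
&x(h_{11}h_{22}-h_{12}^2)+\sum_Ih_{II}(Bh_{11}+Ch_{22}-2Dh_{12})\nonumber\\
&\quad-\sum_I(Bh_{1I}^2+Ch_{2I}^2-2Dh_{1I}h_{2I})+Q_T\sum_{I<J}(h_{II}h_{JJ}-h_{IJ}^2),
\end{align}
where $B=x+w_r\xi_2^2$, $C=w_tx+w_r\xi_1^2$ and $D=w_r\xi_1\xi_2$. Note that $BC-D^2=xQ_V$.

Each trace-free component of $h_{IJ}$ contributes a factor $Q_T$ to the determinant, and each pair $(h_{1I},h_{2I})$ contributes $xQ_V$. Let $\phi\,\delta_{IJ}$ be the trace part. Completing the squares in $h_{11},h_{22},h_{12}$ contributes $x^3$ and leaves
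\begin{equation}
\left[-m^2Q_V+\tfrac12m(m-1)Q_T\right]\phi^2=-\tfrac12m(m+1)Q_S\phi^2 .
\end{equation}
The overall power $x^n$ is the gauge factor. $\Box$

The dust equations add only the flow lines as characteristics. We use the following notion of hyperbolicity, as in~\cite{rtw,sur}.
\begin{dn}
The field equations are hyperbolic at a point if $Q_T$, $Q_V$ and $Q_S$ are Lorentzian and have a common timelike covector.
\end{dn}
If $w_t,w_r>0$, this holds exactly when $w_T,w_S>0$. Indeed, timelike covectors of $Q_V$ satisfy $w_t\omega^2>w_r\xi_1^2$, whereas those of a form with $w_A<0$ satisfy the opposite inequality. All three cones project onto the same cone in the time-radial plane, with speed $(w_r/w_t)^{1/2}$.

\section{Spherically symmetric dust cloud}
The dust solution on the asymptotically flat branch is~\cite{maeda,osj}
\begin{gather}
ds^2=-dt^2+\frac{S'^2}{1+f(r)}dr^2+S(t,r)^2d\Omega_{n-2}^2,\\
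P(\psi)=\frac{\mu(r)}{S^{n-1}},\qquad\psi=\frac{\dot S^2-f}{S^2}>0,\qquad\kappa_n^2\rho=\frac{(n-2)\mu'}{2S^{n-2}S'}.\label{master}
\end{gather}
Dots and primes denote $\partial_t$ and $\partial_r$. At $r=r_0$ the cloud is matched to the static vacuum solution with $-g_{TT}=1/g_{SS}=F(S)\equiv1-S^2\psi$, where $P(\psi)=\mu(r_0)/S^{n-1}$.

We write $S=rv$ with $v(0,r)=1$, $\mu=r^{n-1}\M(r)$ and $f=r^2b(r)$. Throughout, we assume that
\begin{itemize}
\item $\M>0$ and $b$ are $C^\infty$ on $[0,r_0]$, with $f>-1$ and $\mu'\ge0$;
\item the initial contraction rate $H(r)\equiv-\dot v(0,r)$ is positive;
\item there is no shell crossing, that is, $S'>0$.
\end{itemize}
The data are called {\it smooth} if $\M$ and $b$ are smooth functions of $r^2$.

Since $P\le\psi P_1\le NP$, along a shell we have
\begin{equation}
\frac{d\ln\psi}{d\ln v}=-\frac{(n-1)P}{\psi P_1}\le-\nu\le-2.\label{mono}
\end{equation}
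Hence $U\equiv-\dot v=(b+v^2\psi)^{1/2}$ does not decrease during the collapse. We set $V\equiv rU=-\dot S$. The time at which a shell reaches $v=0$, and the time remaining until then, are
\begin{equation}
t_s(r)=\int_0^1\frac{dv}{U},\qquad\tau\equiv t_s(r)-t=\int_0^v\frac{dv}{U}.
\end{equation}
The Kretschmann scalar $4\sum_{a<b}K_{ab}^2$ diverges at $v=0$ because $\psi$ does. We put $t_0\equiv t_s(0)$.

The graviton cones turn out to depend only on $\psi$ and on the ratio of the local density to the mean density,
\begin{equation}
\sigma\equiv\frac{S\mu'}{(n-1)\mu S'}=\left(1+\frac{r\M'}{(n-1)\M}\right)\frac{v}{S'}\ge0.\label{sigma}
\end{equation}
In vacuum $\sigma=0$, and at the regular center $\sigma=1$.
\begin{lm}
\label{lm:affine}
Let $p\equiv(n-1)PP_2/P_1^2$, $\tilde p\equiv(n-1)^2P^2P_3/P_1^3$ and $w\equiv1-p/(n-3)$. Then
\begin{equation}
w_r=w,\qquad w_t=w+\sigma(1-w),\qquad w_A=\sigma w+(1-\sigma)\bar w_A\quad(A=T,S),\label{affine}
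\end{equation}
where
\begin{equation}
\bar w_T=1-\frac{(n-6)p+p^2-\tilde p}{(n-3)(n-4)},\qquad\bar w_S=1-\frac{3(n-2)p-3p^2+\tilde p}{(n-2)(n-3)}.
\end{equation}
As $\psi\to\infty$, up to terms $O(\psi^{-2})$,
\begin{equation}
w=\frac{\nu-2}{n-3},\qquad\bar w_T=\frac{(\nu-2)(\nu-3)}{(n-3)(n-4)},\qquad\bar w_S=\frac{(\nu-2)(\nu-1)}{(n-2)(n-3)}.\label{limit}
\end{equation}
\end{lm}
{\it Proof.}
The curvature is diagonal in the comoving frame, with $K_{0i}=\ddot S/S$, $K_{1i}=\psi+S\psi'/(2S')$ and $K_{01}=\ddot S'/S'$. Let $g\equiv(n-1)P/(2P_1)$, so that $1-dg/d\psi=-(n-3)w/2$. Differentiating Eq.~(\ref{master}) gives
\begin{equation}
\Delta_{0i}=-g,\qquad\Delta_{1i}=-(1-\sigma)g,\qquad\Delta_{01}=-g+(1-\sigma)(n-3)wg.
\end{equation}
Insert these into Eqs.~(\ref{wtr})--(\ref{wVS}) and use $2P_2g/P_1=p$ and $4P_3g^2/P_1=\tilde p$. The results are affine in $\sigma$, and their values at $\sigma=0$ and $\sigma=1$ are as stated.

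A constant shift of $\psi$ removes the term of degree $N-1$ from $P$. Thus $p=n-1-\nu+O(\psi^{-2})$ and $\tilde p=(n-1-\nu)(n-1-2\nu)+O(\psi^{-2})$, which gives Eq.~(\ref{limit}). $\Box$

The $\bar w_A$ are the static vacuum coefficients~\cite{ts,rtw}, and the role of $\nu=3$ is familiar from static pure Lovelock black holes~\cite{grd}. Where $w>0$, the radial graviton speed $c$ satisfies
\begin{equation}
c^{-2}=1+\sigma(w^{-1}-1)\ge1.\label{speed}
\end{equation}
Radial gravitons are therefore subluminal in the dust and luminal in vacuum, in agreement with~\cite{izumi}.

\begin{lm}
\label{lm:egb}
In EGB gravity $w>0$ for all $\psi>0$. At a point with $0\le\sigma\le1$ the equations are hyperbolic if $n\ge7$. For $n=6$ they are hyperbolic if, in addition, $\sigma>1/5$ or $\tilde\alpha\psi\le1/2$. For $n=5$ we have $w_S=w[\sigma+(1-\sigma)(1-p)]$.
\end{lm}
{\it Proof.}
Here $\tilde p=0$ and $p=(n-1)(1-P_1^{-2})/2$. So $0<p<(n-1)/2$ and $w>0$.

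Let $n\ge7$. The function $\bar w_T$ is concave in $p$. It equals $1$ at $p=0$ and is non-negative at $p=(n-1)/2$ by Eq.~(\ref{limit}), so it is positive in between. The quadratic $(n-2)(n-3)\bar w_S$ has discriminant $3(n-2)(6-n)<0$, so $\bar w_S>0$. Now apply Eq.~(\ref{affine}).

For $n=6$ we have $\bar w_S=(p-2)^2/4$, $\bar w_T=1-p^2/6$ and $\bar w_T+w/4=(5-2p)(3+p)/12>0$. Hence $w_T,w_S>0$ if $\sigma>1/5$. If $\tilde\alpha\psi\le1/2$, then $p\le15/8$ and both $\bar w_A$ are positive.

For $n=5$ we have $w=1-p/2$ and $\bar w_S=(1-p)w$. $\Box$

We call the data {\it centrally concentrated} if $\M'\le0$ and $H'\le0$.
\begin{lm}
\label{lm:conc}
If $w>0$ for all $\psi>0$ and the data are centrally concentrated, then $v\le S'\le v+Vt_s'$ and $0\le\sigma\le1$ throughout the cloud. In particular, shell crossing does not occur.
\end{lm}
{\it Proof.}
We have $U^2=H^2+v^2\psi-\psi|_{v=1}$. With $k(v)\equiv v^2P/P_1$, differentiation at fixed $v$ gives
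\begin{equation}
\partial_rU^2=(H^2)'+\frac{\M'}{\M}[k(v)-k(1)],\qquad\frac{d\ln k}{d\ln v}=-(n-3)w.\label{Ur}
\end{equation}
Hence $\partial_rU^2\le0$. From $t=\int_v^1dv/U$ we find $v'=U\int_v^1(-\partial_rU^2)/(2U^3)\,dv$, so $0\le v'\le Ut_s'$. The claims follow from $S'=v+rv'$ and Eq.~(\ref{sigma}). $\Box$

\section{Final fate of gravitational collapse}
\begin{dn}
A future-directed curve is causal if $|dr/dt|\le c\sqrt{1+f}/S'$, where $c=1$ for light and $c=(w_r/w_t)^{1/2}$ for gravitons. An outgoing ray is a radial curve with $dr/dt=c\sqrt{1+f}/S'$. A point of $v=0$ is naked for light, or for gravitons, if it is the past limit of a corresponding causal curve. Otherwise it is censored.
\end{dn}
Nonradial motion only lowers $|dr/dt|$, so the definition covers nonradial signals as well.

We first describe the solution near $v=0$. At fixed $v$, each $r$-derivative of $U^2$ is $O(1+v^2\psi)=O(U^2)$. Hence $t_s$ is $C^\infty$, it is even for smooth data, and $\partial_r\tau|_v=O(\tau)=O(v/U)$. Differentiating $t=t_s(r)-\tau(v,r)$ at fixed $t$ gives
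\begin{equation}
S'=v+Vt_s'+O(rv).\label{Sprime}
\end{equation}
Letting $v\to0$ and using $S'>0$, we find $t_s'\ge0$. We define $\ell$, $\chi$ and $\lambda$ by
\begin{equation}
t_s'=\chi r^{\ell-1}[1+O(r)],\quad\chi>0,\qquad\lambda\equiv\frac{\chi}{A^{\beta-1}},\qquad A\equiv\left(\frac{\M(0)}{a_N}\right)^{1/(2N)}.
\end{equation}
We put $\ell=\infty$ if all derivatives of $t_s$ vanish at $r=0$. For smooth data $\ell$ is even, and generically $\ell=2$. In the latter case $\chi$ is the quantity $\chi_2(0)$ of~\cite{maeda}.

\begin{lm}
\label{lm:asym}
Let $E$ denote any term $O(r+v^\delta)$ as $(r,v)\to(0,0)$, with some fixed $\delta>0$. Then
\begin{equation}
U=Av^{1-\nu/2}(1+E),\qquad\tau=\frac{2v}{\nu U}(1+E),\label{Utau}
\end{equation}
where for $\nu=2$ the constant $A$ is replaced by $[A^2+b(0)]^{1/2}>0$. If $\ell<\infty$ and $z\equiv2\chi r^\ell/(\nu\tau)$, then, uniformly in $z$,
\begin{equation}
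S'=v(1+z)(1+E),\qquad\sigma=\frac{1+E}{1+z},\qquad V=r^{1-\ell/\beta}\left(\frac z\lambda\right)^{1/\beta}(1+E).\label{zform}
\end{equation}
The last formula applies for $\nu>2$.
\end{lm}
{\it Proof.}
Equation~(\ref{master}) gives $v^2\psi=(\M/a_N)^{1/N}v^{2-\nu}[1+O(v^\nu)]$. Adding $b$ and integrating yields Eq.~(\ref{Utau}). It follows that $Vt_s'/v=z(1+E)$. The formulas for $S'$ and $\sigma$ then follow from Eqs.~(\ref{Sprime}) and (\ref{sigma}). The formula for $V$ follows from $v^{\nu/2}=(A\chi r^\ell/z)(1+E)$. $\Box$

\subsection{Local visibility}
\subsubsection{Singularities for $n\ge2N+2$}
By Eqs.~(\ref{limit}) and (\ref{speed}), $w>0$ and $0<c\le1$ near $v=0$.
\begin{lm}
\label{lm:ray}
Let $n\ge2N+2$. Singular points with $r>0$ are censored. If a causal curve emerges from the central singularity, then so does an outgoing ray.
\end{lm}
{\it Proof.}
Along a causal curve,
\begin{equation}
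\frac{dS}{dt}\le-V+\sqrt{1+f}.\label{trap}
\end{equation}
Near a singular point with $r>0$ we have $V\to\infty$. So $S$ decreases along the curve and cannot tend to zero in the past.

For the second claim, follow the outgoing ray through a point of the given curve into the past. At each $t$ its value of $r$ is at most that of the curve. It cannot end at a singular point with $r>0$. It cannot reach $r=0$ at a time later than $t_0$, because $t<t_s(r)$ on it. Hence it tends to $(r,t)=(0,t_0)$. $\Box$

\begin{The}
\label{th:local}
Let $n\ge2N+2$. Put $\gamma=0$ for light and $\gamma=(N-1)\beta$ for gravitons. The central singularity is naked if and only if either $\ell<\beta$, or $\ell=\beta$ and
\begin{equation}
\lambda\ge\Lambda(\gamma)\equiv\min_{z>\beta-1}\ z\left[\frac{(1+z)(1+\gamma+z)}{(z-\beta+1)^2}\right]^{\beta/2}.\label{Lambda}
\end{equation}
\end{The}
{\it Proof.}
We use comparison curves, as is done for general relativity in~\cite{nm,ggmp}. A curve emerging from the center has $t>t_0$, and so $\tau<t_s(r)-t_0$.

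Suppose first that $\ell>\beta$. Then $\tau=o(r^\beta)$ on such a curve. By Eq.~(\ref{Utau}), $V\asymp r\tau^{-1/\beta}\to\infty$. Equation~(\ref{trap}) then excludes the curve.

Now let $\ell\le\beta$. An emerging ray satisfies
\begin{equation}
z>(2\ell/\nu)[1+O(r)].\label{zlow}
\end{equation}
Where $z$ is bounded away from zero, $v$ is bounded by a positive power of $r$. There $E=O(r^\delta)$, after decreasing $\delta$ if necessary. Equation~(\ref{limit}) gives $w^{-1}-1\to(N-1)\beta$. Thus, for both light and gravitons,
\begin{equation}
c^{-2}=\frac{1+\gamma+z}{1+z}\,[1+O(r^\delta)].
\end{equation}

Describe an outgoing curve by a function $z(r)$, so that $t=t_s-2\chi r^\ell/(\nu z)$. It is causal when $dt/dr\ge S'/(c\sqrt{1+f})$. Multiply this inequality by $z/(\chi r^{\ell-1})$ and use Lemma~\ref{lm:asym}. It becomes
\begin{equation}
\frac2\nu\frac{d\ln z}{d\ln r}\ge\frac{2\ell}{\nu}-z[1+O(r^\delta)]+r^{1-\ell/\beta}G(z)[1+O(r^\delta)],\label{key}
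\end{equation}
with equality for a ray. Here
\begin{equation}
G(z)\equiv(z/\lambda)^{1/\beta}\sqrt{(1+z)(1+\gamma+z)}.
\end{equation}
If $\ell<\beta$, every constant $z>2\ell/\nu$ satisfies Eq.~(\ref{key}) for small $r$. The singularity is then naked.

If $\ell=\beta$, the leading part of the right-hand side is $\Phi(z)\equiv\beta-1-z+G(z)$. It is positive for $z\le\beta-1$. For $z>\beta-1$ it is positive exactly when $\lambda$ is less than the function minimized in Eq.~(\ref{Lambda}). There are three cases.

(a) $\lambda>\Lambda$. Then $\Phi(z_1)<0$ for some $z_1$, and the curve $z=z_1$ is causal for small $r$.

(b) $\lambda=\Lambda$. Then $\Phi\ge0$ has a zero $z_1$, so $\Phi\le C(z-z_1)^2$ nearby. Take $z=z_1+a/L$ with $L\equiv\ln(1/r)$. The left-hand side of Eq.~(\ref{key}) is $2a/(\nu zL^2)$. The right-hand side is at most $Ca^2/L^2+O(r^\delta)$. For small fixed $a>0$ the curve is therefore causal near $r=0$.

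(c) $\lambda<\Lambda$. Then $\Phi>0$, and $\Phi/(z+G)\to1$ as $z\to\infty$. So $\Phi\gtrsim z+G$ in the range (\ref{zlow}), which absorbs the error terms. An emerging ray would have $d\ln z/d\ln r$ bounded below by a positive constant. This forces $z\to0$ as $r\to0$, contradicting Eq.~(\ref{zlow}). By Lemma~\ref{lm:ray} the singularity is censored. $\Box$

The outcome depends only on $\ell$ and $\lambda$, even at $\lambda=\Lambda$. Since $\Lambda$ increases strictly with $\gamma$, the critical case always has an interval of $\lambda$ in which light escapes but gravitons do not. For generic smooth data the critical dimension is $n=4N+1$.

\begin{Coro}
In EGB gravity with smooth data and $n\ge6$, the central singularity is naked in the following cases and no others:
(i) $n=6$ and $\ell=2$ or $4$;
(ii) $n=7$ or $8$, and $\ell=2$;
(iii) $n=9$, $\ell=2$, and $\lambda=\chi(\tilde\alpha/\M(0))^{1/4}\ge\Lambda$.
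In (iii), $\Lambda=(11+5\sqrt5)/2$ for light. For gravitons, $\Lambda\simeq14.99$ is the largest root of $8\Lambda^3-119\Lambda^2-14\Lambda+9=0$.
\end{Coro}
{\it Proof.}
We have $\beta=5,3,7/3,2$ for $n=6,7,8,9$, and $\beta<2$ for $n\ge10$. For $n=9$ and light, the minimum of $z(1+z)^2/(z-1)^2$ is at $z=2+\sqrt5$. For gravitons $\gamma=2$, and at the minimum the cubic $z(1+z)(3+z)-\Lambda(z-1)^2$ has a double root. Its discriminant is $4(8\Lambda^3-119\Lambda^2-14\Lambda+9)$, and only one zero of this expression exceeds $\Lambda(0)$. $\Box$

\subsubsection{Singularities for $n=2N+1$}
In this case light escapes from the center and from the massive singular points with $\mu<a_N$ and $t_s'>0$~\cite{maeda,osj}. Gravitons behave differently.
\begin{The}
\label{th:odd}
Let $n=2N+1$. The central singularity is censored for gravitons. So is every singular point with $r>0$, $\mu'>0$ and $t_s'>0$.
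\end{The}
{\it Proof.}
Here $\nu=2$ and $\psi\asymp v^{-2}$, so Eq.~(\ref{limit}) gives $w=O(v^4)$. Near each of the stated points, Eq.~(\ref{Sprime}) gives $v/2\le S'\lesssim1$. Hence $\sigma\asymp v/S'\gtrsim v$ and $w_t\ge\sigma/2>0$.

Where $w<0$, the form $Q_V$ is definite and there is no graviton cone. Elsewhere a causal curve obeys
\begin{equation}
\left(\frac{dr}{dt}\right)^2\lesssim\frac{w}{\sigma S'^2}\lesssim\frac{v^3}{S'}\lesssim v^2.
\end{equation}
Thus $d\tau/dt=t_s'\,dr/dt-1<0$ near the singularity. The positive function $\tau$ then cannot tend to zero in the past. $\Box$

\subsection{Hyperbolicity}
\begin{The}
\label{th:hyp}
(i) In five-dimensional EGB gravity with $2\le\ell<\infty$, hyperbolicity fails along a timelike curve of the metric that reaches the central singularity from $t<t_0$.

(ii) If $n\ge2N+2$ and $\ell<\beta$, then every non-hyperbolic point sufficiently near the central singularity lies in its causal future with respect to gravitons.

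(iii) If $n>3N+1$, or if $N=2$ and $n=7$, the equations are hyperbolic in a whole neighborhood of the central singularity. In EGB gravity with $n\ge7$ and centrally concentrated data, they are hyperbolic at every point of the spacetime.
\end{The}
{\it Proof.}
(i) On the curve $z=3/2$ we have $t-t_0=\chi r^\ell(1/\ell-2/3)+O(r^{\ell+1})<0$. Also $|dt/dr|\asymp r^{\ell-1}$ and $S'\asymp r^\ell$, so the curve is timelike for small $r$. Along it $\sigma\to2/5$ and $p\to2$. By Lemma~\ref{lm:egb}, $w_t,w_r>0$ and $w_S/w\to-1/5$.

(ii) Choose $z_1$ with $2\ell/\nu<z_1<2\beta/\nu=2/(\nu-2)$. By the proof of Theorem~\ref{th:local}, the curve $z=z_1$ is causal and emerges from the singularity. Since $z$ increases with $t$, all nearby points with $z\ge z_1$ are in the future of the singularity. For $0\le z\le z_1$, Eqs.~(\ref{affine}), (\ref{limit}) and (\ref{zform}) give, uniformly,
\begin{equation}
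\frac{w_T}{w}=\frac{1-z(3-\nu)/(n-4)}{1+z}+o(1),\qquad\frac{w_S}{w}=\frac{1+z(\nu-1)/(n-2)}{1+z}+o(1).
\end{equation}
Both are positive if $\nu\ge3$. If $\nu<3$, they are positive because
\begin{equation}
z_1(3-\nu)<\frac{2(3N+1-n)}{n-1-2N}\le2(N-1)\le n-4.
\end{equation}

(iii) Near the singularity $0\le\sigma\le1+O(r)$, by Eqs.~(\ref{sigma}) and (\ref{Sprime}). For $0\le\sigma\le1$, hyperbolicity follows from Eq.~(\ref{limit}) if $\nu>3$, and from Lemma~\ref{lm:egb} in EGB gravity. For $\sigma=1+O(r)$ we have $w_A=w+O(r)>0$. The last claim follows from Lemmas~\ref{lm:egb} and \ref{lm:conc}, with $\sigma=0$ in the exterior. $\Box$

Since $t_s$ is non-decreasing, the failure in (i) occurs before any singularity has formed.

\subsection{Global visibility}
We now fix the mass and the shape of a cloud and let its radius grow. Let $\varrho(s)$ and $h(s)$ be smooth positive functions on $[0,1]$ with
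\begin{equation}
\varrho(1)=1,\qquad\frac{d\varrho}{ds}<0,\qquad\frac{dh}{ds}\le0,\qquad(n-1)\varrho+2s\frac{d\varrho}{ds}\ge0.
\end{equation}
The last condition says that $\rho\ge0$. Any smooth non-increasing initial density with $\rho''(0)<0$ gives such a $\varrho$. For a mass parameter $\mu_0=\mu(r_0)>0$ we take
\begin{equation}
\M=\epsilon^2\varrho(s),\qquad H=\epsilon h(s),\qquad s\equiv r^2/r_0^2,\qquad\epsilon^2\equiv\mu_0/r_0^{n-1}.\label{data}
\end{equation}
\begin{The}
\label{th:global}
Let $2N+2\le n\le4N+1$, and suppose that $w>0$ for all $\psi>0$. For any $\mu_0$, $\varrho$ and $h$, and all sufficiently large $r_0$, both a graviton ray and a light ray from the central singularity reach null infinity.

In particular this holds in EGB gravity for $6\le n\le9$. There the equations are hyperbolic at every point outside the graviton future of the singularity, and for $7\le n\le9$ at every point.
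\end{The}
{\it Proof.}
All constants below are independent of $r_0$, and $o(1)$ refers to $r_0\to\infty$. Since $w$ has positive limits as $\psi\to0$ and $\psi\to\infty$, we have $c^2\ge\inf w>0$ by Eq.~(\ref{speed}) and Lemma~\ref{lm:conc}.

{\it Step 1: the remaining time.} Initially $\psi\asymp\epsilon^2$, so $|b|\lesssim\epsilon^2$ and $|f|\lesssim\mu_0r_0^{3-n}=o(1)$. Both $U^2$ and $v^2\psi$ are $\gtrsim\epsilon^2$, and they differ by $b$. Hence $U^2\asymp v^2\psi$. Monotonicity of $U$ gives $v/[2U(v/2)]\le\tau\le v/U(v)$, and Eq.~(\ref{master}) gives $\psi(v/2)\le2^{n-1}\psi(v)$. Therefore
\begin{equation}
\tau\asymp\psi^{-1/2},\qquad V\le S/\tau.\label{step1}
\end{equation}

{\it Step 2: the singularity curve.} By Eq.~(\ref{Ur}), the first two $s$-derivatives of $U^2$ are $O(U^2)$. Since $U\gtrsim\epsilon$, the first two $s$-derivatives of $t_s$ are $O(1/\epsilon)$. Moreover $\partial_sU^2\le0$ everywhere. For $1/4\le v\le1/2$, Eq.~(\ref{Ur}) and $\inf w>0$ give $-\partial_sU^2\gtrsim\epsilon^2$, while $U\lesssim\epsilon$. Thus $dt_s/ds\asymp1/\epsilon$, and
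\begin{equation}
t_s-t_0\asymp\frac s\epsilon,\qquad rt_s'=[2+O(s)](t_s-t_0)\asymp\frac s\epsilon.\label{step2}
\end{equation}

{\it Step 3: an escaping curve.} Let $\Gamma$ be the curve $t=[t_0+t_s(r)]/2$ for $0<r\le r_0$. On it $\tau\asymp rt_s'\asymp s/\epsilon$. From $a_N\psi^N\le\mu/S^{n-1}$ and Eq.~(\ref{step1}) we get $S^{n-1}\lesssim\mu\tau^{2N}$. Since $\mu\lesssim\mu_0s^{(n-1)/2}$,
\begin{equation}
\left(\frac S\tau\right)^{n-1}\lesssim\mu_0\,\epsilon^{n-1-2N}s^{(4N+1-n)/2}=o(1)
\end{equation}
uniformly on $\Gamma$. This is where both bounds on $n$ are used. Consequently $V=o(1)$ and $v/t_s'=S/(rt_s')=o(1)$, and Lemma~\ref{lm:conc} gives $S'=o(1)\,t_s'$. So $dt/dr=t_s'/2>S'/(c\sqrt{1+f})$, and $\Gamma$ is causal for gravitons and for light.

Let $q$ be the endpoint of $\Gamma$ on the surface. At $q$ we have $F=1+f-V^2>0$. By Eq.~(\ref{mono}), $F$ increases with $S$ in the exterior, where $c=1$. The outgoing ray from $q$ therefore reaches null infinity. By the argument of Lemma~\ref{lm:ray}, its past continuation as either kind of ray emerges from the central singularity.

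{\it Step 4: hyperbolicity in EGB gravity.} For $n\ge7$ we use Theorem~\ref{th:hyp}(iii). Let $n=6$. By Lemma~\ref{lm:egb}, it suffices to consider points with $\tilde\alpha\psi>1/2$.

In the exterior, $\psi\lesssim\epsilon^2$ for $S\ge S(q)$, so such points have $S<S(q)$. The past-directed outgoing ray from any of them meets the surface after $q$. They thus lie in the future of the singularity. So do all points of the cloud later than $\Gamma$.

The remaining points have $\tau\ge(t_s-t_0)/2$. At these points $v^5=\M/P=o(1)$ and $s\lesssim\epsilon\tau\lesssim\epsilon\psi^{-1/2}=o(1)$. By Eq.~(\ref{mono}) with $\nu=5/2$, we have $v^2\psi\gtrsim\epsilon^2v^{-1/2}$. Hence $U=v\psi^{1/2}[1+o(1)]$ at this and all smaller values of $v$. Equation~(\ref{mono}) also gives $\psi(\bar v)\ge\psi(v)(v/\bar v)^{5/2}$ for $\bar v\le v$. Integrating, we find $\tau\le[4/5+o(1)]\,v/U$. Lemma~\ref{lm:conc} and Eq.~(\ref{step2}) now give
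\begin{equation}
\frac{S'}{v}\le1+\left[\frac45+o(1)\right]\frac{rt_s'}{\tau}\le\frac{21}{5}+o(1).
\end{equation}
By Eq.~(\ref{sigma}), $\sigma\ge5/21-o(1)>1/5$, so the equations are hyperbolic there. $\Box$

The constants depend on the profiles only through $C^2$ bounds and lower bounds for $\varrho$, $h$ and $-d\varrho/ds$. The conclusion therefore holds on a $C^2$-open set of spherically symmetric data, namely near any of these clouds with $dh/ds<0$ and $\rho>0$. The hypothesis $w>0$ can be met at every order. An example is $P=[(1+a\psi)^N-1]/(Na)$ with $a>0$, for which $p<n-1-\nu$.

\section{Discussion and conclusions}
We have classified the final fate of a spherical dust cloud in Lovelock gravity with respect to both the light cone and the graviton cones. We assumed non-negative couplings, the asymptotically flat branch, positive central density, initial contraction, and no shell crossing.

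For generic smooth data the central singularity is visible to gravitons when $2N+2\le n\le4N$. It is censored for gravitons when $n=2N+1$ or $n\ge4N+2$. For $n=4N+1$ the outcome is decided by Eq.~(\ref{Lambda}). The light version of that threshold closes the nine-dimensional gap in~\cite{maeda} and settles the threshold case of~\cite{ggk}.

The graviton cones change the meaning of the known EGB examples. The massive five-dimensional singularities with $t_s'>0$ appeared to be the most serious violation of the CCH. They emit no gravitons, and generic smooth collapse loses hyperbolicity before they form. No such protection exists for $6\le n\le9$. Initial data of arbitrarily low density and arbitrary mass evolve within the hyperbolic region to a singularity that is visible from infinity. For $7\le n\le9$ the entire spacetime is hyperbolic in the sense of Definition~1.

These results have several limits. Hyperbolicity here is a condition on the characteristic polynomial. We have not proved well-posedness or nonlinear stability for nonspherical perturbations of the dust solution. For a scalar source in EGB gravity, the corresponding inequalities are known to give a strongly hyperbolic formulation~\cite{sur}. For $N\ge3$, hyperbolicity at intermediate curvature depends on the couplings, and Lemma~\ref{lm:affine} reduces it to the static vacuum problem whenever $\sigma\le1$. We have treated the field equations as exact, although the singular region is outside the range of a perturbative curvature expansion. The effect of pressure remains open.

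\appendix
\section{General relativistic case}
For $N=1$ we have $p=\tilde p=0$, so all cones coincide with the light cone. The proof of Theorem~\ref{th:local} then applies with $\gamma=0$ and $\beta=(n-1)/(n-3)$.

For $n=4$ the minimum in Eq.~(\ref{Lambda}) is at $z=5+3\sqrt3$, and $\Lambda=(26+15\sqrt3)/2\simeq25.99$. This is the known threshold for $\ell=3$~\cite{sj}. For $n=5$ we obtain $\Lambda=(11+5\sqrt5)/2$, in agreement with the criterion that Mizuno, Ohashi and Shiromizu proved for data initially at rest~\cite{mos}.

For $n\ge6$ we have $\beta<2$, so smooth data give a censored singularity~\cite{gj}. The clouds (\ref{data}) with $6\le n\le9$ therefore form black holes in general relativity. With any fixed $\tilde\alpha>0$, however small, the sufficiently dilute ones form globally naked singularities.

\end{document}
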